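\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{scholium}[theorem]{Scholium}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ld}{ld}

\title[Splitting the Skein Algebra by Elementary Moves]{Splitting the Kauffman Bracket Skein Algebra by Elementary Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frohman and Kania-Bartoszynska proved that, after localization, the Kauffman bracket skein algebra of a punctured surface at a root of unity is the tensor product over its center of two commutative subalgebras coming from pants decompositions. A short proof of this theorem is given. The first pants decomposition is arbitrary, and the second is obtained from it by one elementary move at each curve. The constants that measure how the lead terms of the two families commute then form a triangular array, so no determinant has to be computed. The accompanying basis criterion, dimension formula and division algebra theorem are also proved.
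\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Kauffman bracket skein algebra $K_N(F)$ of an oriented punctured surface $F$ of negative Euler characteristic $e(F)$, with parameter $A=e^{\pi{\bf i}/N}$ for odd $N$. By work of Bullock \cite{B} and of Przytycki and Sikora \cite{PS}, the algebra $K_1(F)$ is the ring of $SL(2,\mathbb{C})$-characters of $\pi_1(F)$. Bonahon and Wong \cite{BW} found a copy $\chi(F)$ of this ring in the center of $K_N(F)$, and Abdiel and Frohman \cite{AF} showed that $K_N(F)$ is a finitely generated module over it.

The main theorem of Frohman and Kania-Bartoszynska \cite{FK} describes $K_N(F)$ as a module over its center. Once a single central element is inverted, it is the tensor product of the subalgebras generated by two pants decompositions. Their proof draws two particular pants decompositions and a particular ideal triangulation, tabulates the intersection numbers of the curves with the edges, and row reduces the resulting square matrix of size $-3e(F)$, first for one puncture and then for several. Frohman, Kania-Bartoszynska and L\^e \cite{FKL2} later obtained a splitting for all roots of unity and also for closed surfaces. For punctured surfaces their argument relies on the same determinant computation, see \cite[Section 9]{FKL2}.

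We give a proof in which the intersection numbers of the pants curves with the edges never appear. The lead terms of any two skeins commute up to a constant, and this constant is unchanged when either skein is multiplied by a nonzero central element. Such constants can therefore detect independence over the center. If the curves $P_1,\dots,P_n$ of a pants decomposition are replaced one at a time by curves $Q_1,\dots,Q_n$, then $Q_j$ is disjoint from $P_i$ for $i>j$, and the array of constants is triangular. Its diagonal is read off from diagrams with one or two crossings. A count of dimensions finishes the proof.

Section \ref{review} states the results that we quote: the basis of simple diagrams, the lead term of a product, the threading map, and the product of two curves related by an elementary move. All of them predate \cite{FK}, and no result of \cite{FK}, \cite{FKL1} or \cite{FKL2} enters the proofs of the theorems below. In Section \ref{basis} we count dimensions. A family of skeins is a {\bf local basis} if it becomes a basis of $K_N(F)$ over $\chi(F)$ when some nonzero $c\in\chi(F)$ is inverted. A subscript $c$ denotes this localization.

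\vspace{.1in}
{\bf Theorem \ref{localbasis}:} {\it Any $N^{-3e(F)}$ skeins that are linearly independent over $\chi(F)$ form a local basis of $K_N(F)$.}
\vspace{.1in}

The exhaustion criterion, the dimension formula and the division algebra theorem of \cite{FK} follow at once. In Section \ref{pants} we prove the splitting theorem in a slightly stronger form, with one of the two pants decompositions prescribed.

\vspace{.1in}
{\bf Theorem \ref{split}:} {\it For every pants decomposition $P$ of $F$ there is a pants decomposition $Q$ with the following property. Let $N$ be odd, let $Z$ be the center of $K_N(F)$, and let $\mathcal{P}$ and $\mathcal{Q}$ be the $Z$-subalgebras generated by the curves of $P$ and of $Q$. Then there is a nonzero $c\in\chi(F)\subset Z$ such that
\begin{equation}
\mathcal{P}_c\otimes_{Z_c}\mathcal{Q}_c\longrightarrow K_N(F)_c,\qquad x\otimes y\mapsto x*y,
\end{equation}
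is an isomorphism of $Z_c$-modules.}
\vspace{.1in}

Several of the ideas come from earlier work. Independence is proved by separating lead terms in \cite{AF,FK,FKL2}. The commutation of lead terms, which is governed by Thurston's intersection form, is used to find central elements in \cite{BP,FKL1}. The rank is bounded by comparing dimensions of filtered pieces in \cite[Section 2]{FKL2}; we replace the lattice point asymptotics used there by an iteration. Elementary moves are due to Hatcher and Thurston \cite{HT}. Our use of them has a classical counterpart in the work of Felikson and Natanzon \cite{FN}, who exchange Fenchel--Nielsen twists for lengths of curves inside one-holed tori and four-holed spheres. What is added here is the triangular argument of Section \ref{pants}.

\section{A review of skein algebras and lead terms}\label{review}

This section fixes notation and lists the known results on which the proof depends.

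The surface $F$ is obtained from a closed connected oriented surface of genus $g$ by removing $p\geq 1$ points, and $e(F)=2-2g-p<0$. Put
\begin{equation}
n=3g-3+p,\qquad d=-3e(F)=2n+p.
\end{equation}
Let $N$ be an odd natural number and $A=e^{\pi{\bf i}/N}$. Both $A^2$ and $A^4$ have order $N$.

The {\bf Kauffman bracket skein algebra} $K_N(F)$ is spanned over $\mathbb{C}$ by the isotopy classes of framed links in $F\times[0,1]$, subject to two relations. A crossing equals $A$ times its positive smoothing plus $A^{-1}$ times its negative smoothing, and a trivial circle equals $-A^2-A^{-2}$. The product $x*y$ stacks $x$ over $y$, and we often drop the star between commuting factors. We write $Z$ for the center. A {\bf simple diagram} is a possibly empty union of disjoint homotopically nontrivial simple closed curves on $F$. The isotopy classes of simple diagrams are a basis of $K_N(F)$ over $\mathbb{C}$, see \cite{SW}. Disjoint diagrams commute.

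Fix any ideal triangulation of $F$. Its set of edges $E$ has $d$ elements. A function $f:E\rightarrow\mathbb{Z}_{\geq0}$ is an {\bf admissible coloring} if its values on the three sides of each triangle have even sum and satisfy the triangle inequalities. Here an edge that forms two sides of a triangle is counted twice. The admissible colorings form a monoid $\mathcal{A}$ under addition. Taking geometric intersection numbers with the edges is a bijection from isotopy classes of simple diagrams to $\mathcal{A}$, and it is additive on disjoint unions, see \cite[Section 3]{AF}. Let $[f]$ be the diagram with coloring $f$. We write $u\prec f$ if $u\neq f$ and $u(\varepsilon)\leq f(\varepsilon)$ for every edge $\varepsilon$.

\begin{theorem}[{\cite[Section 3]{AF}}]\label{lead}
For all $f,h\in\mathcal{A}$ there is an integer $k$ such that $[f]*[h]$ equals $A^k[f+h]$ plus a linear combination of diagrams $[u]$ with $u\prec f+h$.
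\end{theorem}

The statement in \cite{AF} is that the other terms meet the edges in fewer points altogether. The inequality on each edge holds because every smoothing of the two superposed diagrams meets $\varepsilon$ in $f(\varepsilon)+h(\varepsilon)$ points.

\begin{definition}
Order $E$, and give $\mathcal{A}$ the lexicographic order. Expand a nonzero skein $x$ in simple diagrams, and let $a[f]$ be the nonzero term with the largest $f$. The {\bf lead term} of $x$ is $\ld(x)=a[f]$, its {\bf degree} is $\deg x=f$, and its {\bf residue} is the class of $f$ in $\mathbb{Z}_N^E$.
\end{definition}

The lexicographic order is a well ordering that refines $\prec$ and respects addition. Hence Theorem \ref{lead} shows that the product of nonzero skeins $x,y$ is nonzero, and that
\begin{equation}\label{mult}
\ld(x*y)=\ld\big(\ld(x)*\ld(y)\big),\qquad \deg(x*y)=\deg x+\deg y.
\end{equation}
Note also that a nonempty sum of nonzero skeins of distinct degrees is nonzero.

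The {\bf Chebyshev polynomial} $T_N$ is the monic polynomial of degree $N$ with $T_N(z+z^{-1})=z^N+z^{-N}$.

\begin{theorem}[\cite{BW}, see also \cite{Le}]\label{thread}
There is an algebra homomorphism $\tau:K_1(F)\rightarrow Z$ that sends a simple diagram with components $C_1,\dots,C_s$ to $T_N(C_1)\cdots T_N(C_s)$.
\end{theorem}

Let $\chi(F)$ be the image of $\tau$. Expanding the product shows that
\begin{equation}\label{tau}
\tau[f]=[Nf]+\big(\text{a linear combination of diagrams $[u]$ with $u\prec Nf$}\big).
\end{equation}
Thus the skeins $\tau[f]$ are a basis of $\chi(F)$ over $\mathbb{C}$, and every nonzero element of $\chi(F)$ has residue $0$.

A {\bf pants decomposition} is a family of disjoint simple closed curves that cuts $F$ into three-holed spheres. It has $n$ curves. Let $\alpha$ be one of them, and cut $F$ along the others. The piece $X$ containing $\alpha$ is a one-holed torus or a four-holed sphere. Put $r=1$ in the first case and $r=2$ in the second. The nontrivial nonperipheral curves in $X$ are classified by their slopes in $\mathbb{Q}\cup\{\infty\}$, and curves of different slopes are not isotopic in $F$. If $\alpha$ has slope $\infty$, the curves with intersection number $r$ with $\alpha$ are the curves $\beta_k$ of integer slope $k$. Replacing $\alpha$ by any $\beta_k$ gives a new pants decomposition, and is called an {\bf elementary move} of type $r$.

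\begin{prop}[{\cite[Sections 2 and 3]{BP}}]\label{small}
With the appropriate sign convention for slopes,
\begin{equation}\label{smallprod}
\begin{split}
\alpha*\beta_k&=A^{r}\beta_{k+1}+A^{-r}\beta_{k-1}+\eta_k,\\
\beta_k*\alpha&=A^{-r}\beta_{k+1}+A^{r}\beta_{k-1}+\eta_k.
\end{split}
\end{equation}
If $r=1$ then $\eta_k=0$. If $r=2$ then $\eta_k$ is a sum of two simple diagrams, each consisting of two of the four peripheral curves of $X$.
\end{prop}

These formulas simply list the $2^r$ smoothings of $\alpha\cup\beta_k$. Reversing the order of stacking exchanges the positive and negative smoothings.

\section{Bases}\label{basis}

The aim of this section is to show that an independent family of the right size is a local basis. Since $K_N(F)$ has no zero divisors, it embeds in its localization $K_N(F)_c$ at the powers of any nonzero central element $c$.

\begin{definition}
A family of skeins is a {\bf local basis} if it is a basis of $K_N(F)_c$ over $\chi(F)_c$ for some nonzero $c\in\chi(F)$.
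\end{definition}

The first lemma is due to Abdiel and Frohman \cite{AF}. We include the proof.

\begin{lemma}\label{finite}
{\rm (a)} Nonzero skeins with distinct residues are linearly independent over $\chi(F)$.

{\rm (b)} The $\chi(F)$-module $K_N(F)$ is finitely generated.
\end{lemma}

\begin{proof}
(a) Multiplication by a nonzero element of $\chi(F)$ preserves residues. Hence the nonzero terms of a linear combination have distinct degrees.

(b) The monoid $\mathcal{A}$ is the intersection of a lattice with a rational polyhedral cone, so it is finitely generated by Gordan's lemma. Let $U$ be the finite set of combinations of its generators with coefficients in $\{0,\dots,N-1\}$. Every element of $\mathcal{A}$ has the form $Nf+u$ with $f\in\mathcal{A}$ and $u\in U$. The lead term of a skein of degree $Nf+u$ can be removed by subtracting a complex multiple of $\tau[f]*[u]$. By induction on the degree, the diagrams $[u]$ with $u\in U$ generate.
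\end{proof}

\begin{lemma}\label{bound}
If $x_1,\dots,x_R$ are linearly independent over $\chi(F)$, then $R\leq N^d$.
\end{lemma}

\begin{proof}
For an integer $t\geq0$, let $V_t$ be the span of the diagrams $[f]$ such that all values of $f$ are at most $t$. Then $\dim V_0=1$ and $\dim V_t\leq(t+1)^d$. Choose $m\geq1$ so that all $x_i$ lie in $V_m$. The skeins $\tau[f]*x_i$ with $[f]\in V_t$ are linearly independent over $\mathbb{C}$. They lie in $V_{Nt+m}$ by Theorem \ref{lead} and (\ref{tau}). Therefore $\dim V_{Nt+m}\geq R\dim V_t$. Applying this $s$ times, starting at $t=0$, gives
\begin{equation}
R^s\leq\dim V_{m(1+N+\dots+N^{s-1})}\leq(msN^s+1)^d.
\end{equation}
Take $s$-th roots and let $s\rightarrow\infty$.
\end{proof}

\begin{theorem}\label{localbasis}
Any $N^{-3e(F)}$ skeins that are linearly independent over $\chi(F)$ form a local basis of $K_N(F)$.
\end{theorem}

\begin{proof}
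Let $M$ be their span over $\chi(F)$, and let $y_1,\dots,y_s$ generate $K_N(F)$ over $\chi(F)$. By Lemma \ref{bound} the family becomes dependent when $y_i$ is added to it, so $c_iy_i\in M$ for some nonzero $c_i\in\chi(F)$. Then $c=c_1\cdots c_s$ is nonzero and $cK_N(F)\subset M$. Hence the family spans $K_N(F)_c$ over $\chi(F)_c$. Clearing denominators shows that it remains independent.
\end{proof}

We pause to recover the other results announced in the introduction of \cite{FK}. They are not needed for the splitting.

\begin{scholium}[Exhaustion]\label{exhaustion}
A family of nonzero skeins in which each element of $\mathbb{Z}_N^E$ occurs exactly once as a residue is a local basis.
\end{scholium}

\begin{proof}
It has $N^d$ members, and it is independent by Lemma \ref{finite}(a).
\end{proof}

\begin{cor}\label{division}
Let $S=\chi(F)-\{0\}$. Then $S^{-1}K_N(F)$ is a division algebra of dimension $N^{-3e(F)}$ over the field $S^{-1}\chi(F)$.
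\end{cor}

\begin{proof}
As in \cite{FK}, represent each element of $\mathbb{Z}_N^E$ by a function whose values are even integers in $[2N,4N)$. These functions are admissible, so Scholium \ref{exhaustion} gives a basis with $N^d$ members. A finite dimensional algebra over a field that has no zero divisors is a division algebra.
\end{proof}

\section{Pants Decompositions}\label{pants}

Our task is now to build $N^d$ independent skeins out of two pants decompositions and the curves around the punctures. By (\ref{mult}) the products $x*y$ and $y*x$ have the same degree, so the following definition makes sense.

\begin{definition}
The {\bf commutation constant} of nonzero skeins $x$ and $y$ is the number $\lambda(x,y)\in\mathbb{C}^*$ such that
\begin{equation}
\ld(x*y)=\lambda(x,y)\ld(y*x).
\end{equation}
\end{definition}

\begin{lemma}\label{lambda}
The constant $\lambda(x,y)$ equals $1$ if $x$ and $y$ commute, depends only on $\deg x$ and $\deg y$, and is multiplicative in each variable.
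\end{lemma}

\begin{proof}
The first claim is clear. If $\ld(x)=a[f]$ and $\ld(y)=b[h]$, then (\ref{mult}) gives $\ld(x*y)=ab\ld([f]*[h])$ and $\ld(y*x)=ab\ld([h]*[f])$, which proves the second. By (\ref{mult}) and associativity,
\begin{equation}
\ld(x*x'*y)=\lambda(x',y)\ld(x*y*x')=\lambda(x',y)\lambda(x,y)\ld(y*x*x').
\end{equation}
So $\lambda$ is multiplicative in the first variable. It is multiplicative in the second because $\lambda(y,x)=\lambda(x,y)^{-1}$.
\end{proof}

\begin{lemma}\label{move}
Let $\alpha$ be a curve of a pants decomposition. There is an elementary move, not depending on $A$, that replaces $\alpha$ by a curve $\beta$ with $\lambda(\alpha,\beta)=A^{\pm2r}$, where $r\in\{1,2\}$ is the type of the move.
\end{lemma}

\begin{proof}
We use the notation of Proposition \ref{small}. The lead terms of $\alpha*\beta_k$ and $\beta_k*\alpha$ are nonzero multiples of the diagram $D_k=[\deg\alpha+\deg\beta_k]$. The diagrams $D_k$, $k\in\mathbb{Z}$, are distinct because the $\beta_k$ are distinct. At most six diagrams consist of two of the peripheral curves of $X$, so we can choose $k$ for which $D_k$ is none of these. By (\ref{smallprod}), $D_k$ is then exactly one of $\beta_{k+1}$ and $\beta_{k-1}$. Its coefficient is $A^{\pm r}$ in $\alpha*\beta_k$ and $A^{\mp r}$ in $\beta_k*\alpha$. Take $\beta=\beta_k$.
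\end{proof}

Let $I=\{0,\dots,N-1\}$. For a family $P=\{P_1,\dots,P_n\}$ of disjoint curves and $k\in I^n$ we write $P^k=P_1^{k_1}\cdots P_n^{k_n}$.

\begin{prop}\label{triangular}
For every pants decomposition $P$ there is a pants decomposition $Q$, not depending on $N$, such that the $N^{2n}$ skeins $P^k*Q^l$ with $k,l\in I^n$ are linearly independent over $Z$.
\end{prop}

\begin{proof}
For $j=1,\dots,n$ in turn, apply Lemma \ref{move} to the curve $P_j$ of the pants decomposition
\begin{equation}
\{Q_1,\dots,Q_{j-1},P_j,P_{j+1},\dots,P_n\},
\end{equation}
and call the new curve $Q_j$. The result is a pants decomposition $Q=\{Q_1,\dots,Q_n\}$. Put $\lambda_{ij}=\lambda(P_i,Q_j)$. If $i>j$ then $P_i$ and $Q_j$ are disjoint, so $\lambda_{ij}=1$. Each $\lambda_{jj}$ is $A^{\pm2}$ or $A^{\pm4}$, so it has order $N$.

Let $x=zP^k*Q^l$, where $0\neq z\in Z$ and $k,l\in I^n$. The curve $P_i$ commutes with $z$ and $P^k$, and the curve $Q_j$ commutes with $z$ and $Q^l$. Hence Lemma \ref{lambda} gives
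\begin{equation}\label{recover}
\lambda(P_i,x)=\prod_{j\geq i}\lambda_{ij}^{\,l_j},\qquad
\lambda(x,Q_j)=\prod_{i\leq j}\lambda_{ij}^{\,k_i}.
\end{equation}
The left sides depend only on $\deg x$. Since each $\lambda_{jj}$ has order $N$, the first equations determine $l_n,l_{n-1},\dots,l_1$ in succession, and the second determine $k_1,k_2,\dots,k_n$. Thus $\deg x$ determines $(k,l)$. The nonzero terms of a sum $\sum z_{k,l}P^k*Q^l$ with $z_{k,l}\in Z$ therefore have distinct degrees, and the sum vanishes only if every $z_{k,l}$ does.
\end{proof}

Let $\partial_1,\dots,\partial_p$ be small circles around the punctures. They can be made disjoint from any diagram, so they lie in $Z$.

\begin{lemma}\label{boundary}
The $N^p$ skeins $\partial^m=\partial_1^{m_1}\cdots\partial_p^{m_p}$ with $m\in I^p$ are linearly independent over $\chi(F)$.
\end{lemma}

\begin{proof}
On an edge joining the punctures $u$ and $v$, the coloring of $\partial^m$ has the value $m_u+m_v$. Each puncture $u$ is a corner of some triangle. Let $v$ and $w$ be the punctures at its other corners, where $u,v,w$ need not be distinct. Then
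\begin{equation}
2m_u=(m_u+m_v)+(m_u+m_w)-(m_v+m_w).
\end{equation}
As $N$ is odd, the residue of $\partial^m$ determines $m$. Now apply Lemma \ref{finite}(a).
\end{proof}

\begin{theorem}\label{split}
For every pants decomposition $P$ of $F$ there is a pants decomposition $Q$ with the following property. Let $N$ be odd, let $Z$ be the center of $K_N(F)$, and let $\mathcal{P}$ and $\mathcal{Q}$ be the $Z$-subalgebras generated by the curves of $P$ and of $Q$. Then there is a nonzero $c\in\chi(F)\subset Z$ such that
\begin{equation}\label{iso}
\mathcal{P}_c\otimes_{Z_c}\mathcal{Q}_c\longrightarrow K_N(F)_c,\qquad x\otimes y\mapsto x*y,
\end{equation}
is an isomorphism of $Z_c$-modules.
\end{theorem}

\begin{proof}
Take $Q$ from Proposition \ref{triangular}. The skeins $P^k*Q^l$ are independent over $Z$, and the skeins $\partial^m\in Z$ are independent over $\chi(F)$. Hence the products
\begin{equation}\label{family}
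\partial^mP^k*Q^l,\qquad m\in I^p,\quad k,l\in I^n,
\end{equation}
are independent over $\chi(F)$. There are $N^{p+2n}=N^d$ of them. By Theorem \ref{localbasis} they span $K_N(F)_c$ over $\chi(F)_c$ for some nonzero $c\in\chi(F)$. It follows that the $P^k*Q^l$ span $K_N(F)_c$ over $Z_c$. Being independent, they are a basis.

Every curve $C$ is a root of the polynomial $T_N(t)-T_N(C)$ in $t$. This is monic of degree $N$, and its coefficients lie in $Z$ by Theorem \ref{thread}. So the $P^k$ with $k\in I^n$ span $\mathcal{P}$ over $Z$, and the $Q^l$ with $l\in I^n$ span $\mathcal{Q}$. Thus (\ref{iso}) carries the spanning family $P^k\otimes Q^l$ to a basis, and it is an isomorphism.
\end{proof}

We close with two remarks that relate the theorem to \cite{FK} and \cite{FKL2}.

\begin{remark}
The element $c$ in \cite{FK} is a Gram determinant for the trace of \cite{AF}, which is a $\chi(F)$-linear map $Tr:K_N(F)\rightarrow\chi(F)$ with $Tr(1)=1$. The same choice is available here. The pairing $Tr(x*y)$ is nondegenerate on the division algebra of Corollary \ref{division}, since $Tr(x*x^{-1})=1$. Its Gram determinant $\Delta\in\chi(F)$ on the family (\ref{family}) is therefore nonzero. By Cramer's rule $\Delta K_N(F)$ lies in the $\chi(F)$-span of that family, so we may take $c=\Delta$.
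\end{remark}

\begin{remark}
Given the dimension formula of \cite{FKL2}, the argument also yields the splitting proved there for punctured surfaces at an arbitrary root of unity $A$. Let $\mu$ be the order of $A^4$. Put $D=2^{2g}\mu^{2n}$ if $4$ divides the order of $A$, and $D=\mu^{2n}$ otherwise. By \cite[Theorem 1 and Section 3]{FKL2}, inverting all nonzero central elements of the skein algebra gives a division algebra of dimension $D$ over its center.

Theorem \ref{lead} and Proposition \ref{small} hold for every $A$. So the proof of Proposition \ref{triangular} shows that the $P^k*Q^l$ with $0\leq k_j,l_j<N_j$ are independent over the center, where $N_j\geq\mu$ is the order of $\lambda_{jj}$. Choose $P$ so that it cuts off $g$ one-holed tori, and list the curves inside these tori first. (If $g=p=1$, the torus is $F$ itself.) The first $g$ moves then have type $1$, so $N_1=\dots=N_g=2\mu$ when $4$ divides the order of $A$. In either case we obtain at least $D$ independent products. Hence multiplication maps the tensor product of the two subfields generated over the center by $P$ and by $Q$ onto the division algebra. Each subfield has dimension at most $\sqrt{D}$, so the map is an isomorphism. Closed surfaces, which \cite{FKL2} also covers, are not treated here.
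\end{remark}

\begin{thebibliography}{FKL2}

\bibitem[AF]{AF} N. Abdiel and C. Frohman, {\em The localized skein algebra is Frobenius}, Algebr. Geom. Topol. {\bf 17} (2017), 3341--3373.

\bibitem[BW]{BW} F. Bonahon and H. Wong, {\em Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. {\bf 204} (2016), 195--243.

\bibitem[B]{B} D. Bullock, {\em Rings of $SL_2(\mathbb{C})$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. {\bf 72} (1997), 521--542.

\bibitem[BP]{BP} D. Bullock and J. H. Przytycki, {\em Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. {\bf 128} (2000), 923--931.

\bibitem[FN]{FN} A. Felikson and S. Natanzon, {\em Moduli via double pants decompositions}, arXiv:1102.4861.

\bibitem[FK]{FK} C. Frohman and J. Kania-Bartoszynska, {\em The structure of the Kauffman bracket skein algebra at roots of unity}, Math. Z. {\bf 289} (2018), 889--920; arXiv:1607.03424.

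\bibitem[FKL1]{FKL1} C. Frohman, J. Kania-Bartoszynska and T. L\^e, {\em Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. {\bf 215} (2019), 609--650.

\bibitem[FKL2]{FKL2} C. Frohman, J. Kania-Bartoszynska and T. L\^e, {\em Dimension and trace of the Kauffman bracket skein algebra}, Trans. Amer. Math. Soc. Ser. B {\bf 8} (2021), 510--547; arXiv:1902.02002.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, {\em A presentation for the mapping class group of a closed orientable surface}, Topology {\bf 19} (1980), 221--237.

\bibitem[L]{Le} T. T. Q. L\^e, {\em On Kauffman bracket skein modules at roots of unity}, Algebr. Geom. Topol. {\bf 15} (2015), 1093--1117.

\bibitem[PS]{PS} J. H. Przytycki and A. S. Sikora, {\em On skein algebras and $Sl_2(\mathbb{C})$-character varieties}, Topology {\bf 39} (2000), 115--148.

\bibitem[SW]{SW} A. S. Sikora and B. W. Westbury, {\em Confluence theory for graphs}, Algebr. Geom. Topol. {\bf 7} (2007), 439--478.

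\end{thebibliography}

\end{document}
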